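\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newproof{pf}{Proof}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}[1]{\emph{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LG}{VN(G)}
\newcommand{\LT}{L^2(G)}
\newcommand{\LI}{L^{\infty}(G)}
\newcommand{\Acb}{A_{cb}(G)}
\newcommand{\Mcb}{M_{cb}A(G)}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ten}{\otimes}
\newcommand{\hten}{\widehat{\otimes}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\begin{frontmatter}

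\title{On the operator amenability of the $cb$-multiplier completion of the Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally compact groups $G$ for which $\Acb$, the closure of the Fourier algebra in the completely bounded multiplier norm, is operator amenable. This solves a problem of Forrest, Runde, and Spronk \cite{FRS}. We show that $\Acb$ is operator amenable if and only if $G$ is weakly amenable, $G$ is QSIN, and the group von Neumann algebra $\LG$ has Kirchberg's QWEP. In particular, for a discrete group $G$, the algebra $\Acb$ is operator amenable if and only if $G$ is weakly amenable and hyperlinear. For a hyperbolic group, operator amenability of $\Acb$ is therefore equivalent to Connes' embedding property for $\LG$. The main step is a rigidity theorem which converts an approximate diagonal made of Herz--Schur multipliers, whatever its bound, into approximate unitary representations of $G$.
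\end{abstract}

\end{frontmatter}

\section{Introduction}

By the theorems\let\thefootnote\relax\footnotetext{2020 \e{Mathematics Subject Classification:} Primary 46L07 43A22 43A30, Secondary 46H25 46L10 22D25.} of Leptin \cite{Lep} and Ruan \cite{Ru}, amenability of a locally compact group $G$ is detected twice by its Fourier algebra $A(G)$: by the existence of a bounded approximate identity, and by operator amenability. The closure $\Acb$ of $A(G)$ in the completely bounded multiplier norm has a bounded approximate identity for a much larger class of groups, namely the weakly amenable ones \cite{CH,Fo}. Forrest, Runde, and Spronk \cite{FRS} discovered that $A_{cb}(\F_2)$ is operator amenable, and more generally that so is $\Acb$ whenever $G$ is discrete and weakly amenable and $C^*(G)$ is residually finite-dimensional. They raised the problem of deciding when $\Acb$ is operator amenable, and suggested that weak amenability might be enough.

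Crann and Tanko \cite[\S5]{CT} showed that it is not: $\Acb$ fails to be operator amenable if $G$ has a closed copy of $\F_2$ and $\LG$ is injective, as happens for $SL(2,\mathbb{R})$. No discrete group satisfies both hypotheses. As far as we know, no characterization has been found since, even for discrete groups, and the only condition known to be necessary for a discrete group was weak amenability.

In this paper we solve the problem for all locally compact groups. We prove in Theorem \ref{t:main} that \e{$\Acb$ is operator amenable if and only if $G$ is weakly amenable, $G$ is QSIN, and $\LG$ is QWEP}. For discrete groups the second condition is automatic and the third says that $G$ is hyperlinear. Thus, the suggestion of \cite{FRS} is correct for a weakly amenable discrete group exactly when Connes' embedding problem has a positive answer for its von Neumann algebra. For comparison, it follows from \cite{LP,LR,Ru} that $A(G)$ is operator amenable if and only if $G$ is QSIN and $\LG$ is injective.

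The main work lies in the necessity of the conditions. A bounded approximation by Herz--Schur multipliers can usually not be replaced by a positive definite one: lattices in $Sp(n,1)$, $n\geq2$, are weakly amenable and have property (T) \cite{CH}. We show in Section \ref{s:rep} that approximate diagonals are more rigid. Whatever their bound, they produce approximate unitary representations. The argument is in the spirit of the inverse theorems of Gowers and Hatami \cite{GH} and De Chiffre, Ozawa, and Thom \cite{DOT}, which concern finite and amenable groups. In place of an invariant mean on $G$ we use the Ryll-Nardzewski theorem, an idea suggested by the invariant mean on the multiplier algebra used by Haagerup, Knudby, and de Laat \cite{HKL}. In Section \ref{s:QWEP} we deduce the QSIN and QWEP conditions by taking absolute values of certain Hilbert--Schmidt operators, a device related to the square root measurement of \cite{HW}.

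For sufficiency, proved in Section \ref{s:main}, we start from the approximate indicator of Aristov, Runde, and Spronk \cite{ARS} (see also \cite{RX}) and, as in \cite{FRS}, cut it down by an approximate identity. The new point is a lifting theorem for operator-valued multipliers, which replaces residual finite-dimensionality. It rests on a localization argument of a kind familiar from the theory of property A (cf. \cite{RW}). We finish with consequences and examples.

\section{Preliminaries}

Our reference for operator spaces is \cite{ER}. We write $\odot$ for the algebraic tensor product and $\hten$ for the operator space projective tensor product. Inner products are linear in the first variable. A completely contractive Banach algebra $\mc{A}$, with multiplication $m$, is \e{operator amenable} if it has a \e{bounded approximate diagonal} \cite{Ru}, that is, a bounded net $(d_\alpha)$ in $\mc{A}\hten\mc{A}$ with
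$$u\cdot d_\alpha-d_\alpha\cdot u\rightarrow0, \ \ m(d_\alpha)u\rightarrow u, \ \ \ u\in\mc{A}.$$

Throughout, $G$ is a locally compact group, $|E|$ is the left Haar measure of $E\subseteq G$, and $\Delta$ is the modular function, so that $|Es|=\Delta(s)|E|$. The regular representations are $\lm(s)\xi(t)=\xi(s^{-1}t)$ and $\rho(s)\xi(t)=\Delta(s)^{1/2}\xi(ts)$. We have $\LG=\lm(G)''=\rho(G)'$, $A(G)=\LG_*$, and $A(G)\hten A(G)=A(G\times G)$. We put $A_c(G)=A(G)\cap C_c(G)$. The algebra $\Mcb$ of completely bounded multipliers is given the operator space structure of $\mc{CB}(A(G))$, its norm is denoted by $\norm{\cdot}_{cb}$, and $\Acb$ is the closure of $A(G)$ in $\Mcb$. The inclusion $A(G)\subseteq\Acb$ is completely contractive.

The \e{Schur norm} of a kernel $k:X\times Y\rightarrow\mc{B}(H)$ is
$$\norm{k}_S=\inf\Big\{\sup_x\norm{\xi(x)}\,\sup_y\norm{\eta(y)} : k(x,y)=\xi(x)^*\eta(y), \ \xi(x),\eta(y)\in\mc{B}(H,H')\Big\},$$
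where $H'$ is an arbitrary Hilbert space. For $\vphi:G\rightarrow\mc{B}(H)$ we write $\norm{\vphi}_S$ for the Schur norm of $(x,y)\mapsto\vphi(x^{-1}y)$. If $\vphi:G\rightarrow M_n$ is continuous, then $\norm{\vphi}_S$ is the norm of $\vphi$ in $M_n(\Mcb)$, and the infimum is attained at continuous $\xi,\eta$ (see \cite{BF,Jol}, and \cite{Sp} for the matrix version). Compressing to finite-dimensional subspaces, we get
\begin{equation}\label{e:min}\norm{\vphi}_{\min}\leq\norm{\vphi}_S, \ \ \ \vphi\in\Mcb\odot\mc{B}(H).\end{equation}

Let $S_p(H)$ denote the Schatten classes. If $a,h\in S_2(H)$, we may write $a=a_1a_2$ and $h=h_1h_2$ with $\norm{a_i}_4^2=\norm{a}_2$ and $\norm{h_i}_4^2=\norm{h}_2$. For contractions $X(s),X'(t)\in\mc{B}(H)$ we then have $\Tr(a^*X(s)hX'(t)^*)=\la a_1^*X(s)h_1,a_2X'(t)h_2^*\ra$, so
\begin{equation}\label{e:schur}\norm{(s,t)\mapsto\Tr(a^*X(s)hX'(t)^*)}_S\leq\norm{a}_2\norm{h}_2.\end{equation}
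By the definition of $\hten$, an element $d\in\Mcb\odot\Mcb$ of projective norm less than $C^2$ can be written, as a function on $G\times G$, in the form
\begin{equation}\label{e:form}d(s,t)=\Tr(a^*\vphi(s)b\psi(t)^*),\end{equation}
where $\vphi,\psi$ are continuous matrix-valued functions with $\norm{\vphi}_S,\norm{\psi}_S\leq1$, and $a,b$ are rectangular matrices with $\norm{a}_2,\norm{b}_2<C$. (We have used that entrywise conjugation preserves $\norm{\cdot}_S$.) In particular, the Schur norm of the kernel $d$ is at most its projective norm. We will also use the Powers--St\o rmer inequality \cite{PS}:
\begin{equation}\label{e:PS}\norm{x-y}_2^2\leq\norm{x^2-y^2}_1, \ \ \ x,y\in S_2(H)_+.\end{equation}
It shows that $x\mapsto|x|$ is uniformly continuous on bounded sets of Hilbert--Schmidt operators.

The group $G$ is \e{weakly amenable} if some $\norm{\cdot}_{cb}$-bounded net in $A(G)$ converges to $1$ uniformly on compact sets. The least bound is denoted by $\Lambda(G)$, and the net may be chosen to be an approximate identity for $A(G)$ with this bound \cite[Proposition 1.1]{CH}. Weakly amenable groups have \e{property A}, which we use in the following form.
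\begin{enumerate}
\item[(A)] For every compact $S\subseteq G$ and $\delta>0$ there are a compact $L\subseteq G$, points $z_j\in G$, and functions $\chi_j:G\rightarrow[0,1]$ vanishing outside $z_jL$, such that $\sum_j\chi_j^2=1$ and $\sum_j\chi_j(x)\chi_j(y)\geq1-\delta$ whenever $x^{-1}y\in S$.
\end{enumerate}
Indeed, if $G$ is second countable then it is exact and has property A \cite{BCL}. By \cite{DL} there are a compact set $L_0$ and unit vectors $\xi_x\in L^2(xL_0)$ with $|\la\xi_x,\xi_y\ra|\geq1-\delta$ for $x^{-1}y\in S$. Take $\chi_j(x)=\norm{1_{C_j}\xi_x}$, where $(C_j)$ is a Borel partition of $G$ into subsets of left translates of one compact set. In general, $S$ lies in an open $\sigma$-compact subgroup $G_1$, which has a second countable quotient by a compact normal subgroup. This quotient is weakly amenable \cite[Proposition 1.3]{CH}. We pull its functions back to $G_1$ and translate them to the left cosets of $G_1$.

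The group $G$ is \e{QSIN} if $L^1(G)$ has a quasi-central bounded approximate identity. Equivalently, there is a conjugation invariant state on $\LI$ which extends evaluation at the identity on $C_0(G)$ \cite{LR}. Discrete groups and amenable groups are QSIN \cite{LR}. For $\xi\in\LT$ put
$$\vphi_\xi(s,t)=\la\lm(s)\rho(t)\xi,\xi\ra, \ \ \ s,t\in G.$$
If $G$ is QSIN, then by \cite[Theorem 2.4]{ARS} and its proof there is a net $(\xi_\gamma)$ of unit vectors such that $(\vphi_{\xi_\gamma})$ is an approximate indicator for the diagonal $G_\Delta\cong G$. This means that
\begin{equation}\label{e:ind}\norm{(\vphi_{\xi_\gamma}|_{G_\Delta})u-u}_{A(G)}\rightarrow0, \ \ \norm{\vphi_{\xi_\gamma}v}_{A(G\times G)}\rightarrow0\end{equation}
for all $u\in A(G)$ and all $v\in A(G\times G)$ vanishing on $G_\Delta$.

A $C^*$-algebra is \e{QWEP} if it is a quotient of a $C^*$-algebra with the weak expectation property (WEP) \cite{Kir}. Injective algebras have the WEP. The QWEP passes to biduals, to corners, and to ranges of conditional expectations \cite[Proposition 4.1]{Oz}. Kirchberg's theorem \cite{Kir2} states that the minimal and maximal norms agree on $\mc{A}\odot C^*(\F)$ whenever $\mc{A}$ has the WEP and $\F$ is a free group. A discrete group $G$ is \e{hyperlinear} if each of its countable subgroups embeds into the unitary group of an ultrapower of the hyperfinite $\mathrm{II}_1$ factor. By results of Kirchberg and R\u{a}dulescu, this holds if and only if $\LG$ is QWEP (see \cite{Oz}).

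Finally, we denote by $L^p(\mc{N})$ the Haagerup $L^p$-spaces of a von Neumann algebra $\mc{N}$, and by $\tr$ the canonical functional on $L^1(\mc{N})$ \cite{Terp}. Let $\mc{U}$ be an ultrafilter and $H$ a Hilbert space. By a theorem of Raynaud \cite{Ray}, there is a von Neumann algebra $\mc{N}$ which contains the ultrapower $\mc{B}(H)_{\mc{U}}$ as a weak* dense unital $C^*$-subalgebra and satisfies $L^p(\mc{N})=S_p(H)_{\mc{U}}$ for $1\leq p<\infty$. These identifications respect products, adjoints, positivity and traces.

\section{Approximate diagonals and approximate representations}\label{s:rep}

We call a net $(d_\alpha)$ in $\Mcb\odot\Mcb$, bounded in the projective norm, an \e{approximate Schur diagonal} for $G$ if
\begin{enumerate}
\item[(D1)] $d_\alpha(s,s)\rightarrow1$ uniformly on compact subsets of $G$;
\item[(D2)] $\norm{d_\alpha|_{K_1\times K_2}}_S\rightarrow0$ for all disjoint compact sets $K_1,K_2\subseteq G$.
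\end{enumerate}
For discrete $G$ these conditions just say that $d_\alpha$ converges pointwise to the characteristic function of $G_\Delta$.

\begin{prop}\label{p:diag} If $\Acb$ is operator amenable, then $G$ has an approximate Schur diagonal.\end{prop}

\begin{pf} Take a bounded approximate diagonal $(d_\alpha)$ in $\Acb\odot\Acb$. Given disjoint compact sets $K_1,K_2$, choose $u\in A(G)$ equal to $1$ on $K_1$ and to $0$ on $K_2$. Since $m(d_\alpha)u\rightarrow u$ uniformly, $d_\alpha(s,s)\rightarrow1$ uniformly on $K_1$. Moreover, $d_\alpha$ agrees on $K_1\times K_2$ with $u\cdot d_\alpha-d_\alpha\cdot u$, whose Schur norm tends to zero.
\qed\end{pf}

The next proposition is the source of the rigidity. The group $\Gamma$ is arbitrary and carries no topology.

\begin{prop}\label{p:RN} Let $\Gamma$ be a group, $\mc{N}$ a von Neumann algebra, and $b\in L^2(\mc{N})_+$. Let $X,Y$ be maps from $\Gamma$ to the unit ball of $\mc{N}$ such that $X(s)Y(t)$ depends only on $st$. Then there exist an element $h$ in the closed convex hull of $\{Y(x)bY(x)^*\mid x\in\Gamma\}$, a projection $q\in\mc{N}$, a homomorphism $\pi$ from $\Gamma$ to the unitary group of $q\mc{N}q$, and $\zeta\in L^2(\mc{N})_+$, such that the elements $V(s)=X(s)h^{1/2}\in L^4(\mc{N})$ satisfy:
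\begin{enumerate}
\item $V(s)\pi(k)=V(sk)$ for all $s,k\in\Gamma$;
\item $\zeta$ lies in the closed convex hull of $\{V(s)^*V(s)\mid s\in\Gamma\}$;
\item $\zeta$ commutes with $\pi(\Gamma)$ and has support $q$.
\end{enumerate}
\end{prop}

\begin{pf} Let $\mc{C}\subseteq L^2(\mc{N})_+$ be the closed convex hull of the elements $Y(x)bY(x)^*$. It is weakly compact. Define a bounded linear map
$$\Theta:L^2(\mc{N})\rightarrow\ell^\infty(\Gamma\times\Gamma,L^2(\mc{N})), \ \ \ \Theta(h)(s,t)=X(s)hX(t)^*.$$
The group $\Gamma$ acts isometrically on the target by the translations $(s,t)\mapsto(sk,tk)$. Since $X(sk)Y(x)=X(s)Y(kx)$, translation by $k$ takes $\Theta(Y(x)bY(x)^*)$ to $\Theta(Y(kx)bY(kx)^*)$. Hence the weakly compact convex set $\Theta(\mc{C})$ is invariant. By the Ryll-Nardzewski theorem it contains a fixed point $\Theta(h)$, $h\in\mc{C}$. With $V(s)=X(s)h^{1/2}$, this says that
\begin{equation}\label{e:inv}V(tk)V(sk)^*=V(t)V(s)^*, \ \ \ s,t,k\in\Gamma.\end{equation}

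The closed span of the vectors $V(s)^*\eta$, for $s\in\Gamma$ and $\eta\in L^4(\mc{N})$, is a right $\mc{N}$-submodule of $L^2(\mc{N})$. It therefore equals $qL^2(\mc{N})$ for a projection $q\in\mc{N}$. Note that $V(s)q=V(s)$, and that $qx=0$ for every $x\in\mc{N}$ such that $V(s)x=0$ for all $s$. We have
$$\la V(s)^*\eta,V(t)^*\eta'\ra=\tr(\eta'^*V(t)V(s)^*\eta),$$
so by (\ref{e:inv}) the assignment $V(s)^*\eta\mapsto V(sk)^*\eta$ extends to a unitary of $qL^2(\mc{N})$. This unitary commutes with the right action of $\mc{N}$, so it is left multiplication by a unitary $\pi(k)^*\in q\mc{N}q$. This proves (1). Since (1) determines $\pi(k)$, the map $\pi$ is a homomorphism.

Let $\zeta$ be the element of least norm in the closed convex hull of the vectors
$$V(s)^*V(s)=\pi(s)^*V(e)^*V(e)\pi(s), \ \ \ s\in\Gamma.$$
By uniqueness, $\zeta$ commutes with $\pi(\Gamma)$. Its support is at most $q$, and the projection $p=q-\mathrm{supp}\,\zeta$ also commutes with $\pi(\Gamma)$. It remains to show that $p=0$. Put $y=pV(e)^*V(e)p$. The key observation is that the whole orbit of $y$ is dominated by one vector:
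$$0\leq\pi(s)^*y\pi(s)=ph^{1/2}X(s)^*X(s)h^{1/2}p\leq php.$$
Since the inner product of two positive elements of $L^2(\mc{N})$ is non-negative, we obtain
$$\norm{y}_2^2=\norm{\pi(s)^*y\pi(s)}_2^2\leq\la\pi(s)^*y\pi(s),php\ra=\la V(s)^*V(s),php\ra, \ \ \ s\in\Gamma.$$
Passing to convex combinations and limits gives $\norm{y}_2^2\leq\la\zeta,php\ra=0$. Thus $V(s)p=V(e)p\pi(s)=0$ for all $s$, and so $p=0$.
\qed\end{pf}

We now apply this in an ultrapower. The group $\Gamma$ will be a bounded power of $G$ rather than $G$ itself, which makes the resulting estimates uniform on compact sets.

\begin{thm}\label{t:rep} Suppose that $G$ has an approximate Schur diagonal. Let $K\subseteq G$ be compact, $F\subseteq G$ finite, $\mc{D}$ a finite set of pairs of disjoint compact subsets of $K$, and $\eps>0$. Then there exist a Hilbert space $H$, unitaries $u_s\in\mc{B}(H)$ for $s\in F$, and a continuous map $Z$ from $K$ to the unit sphere of $S_2(H)$, such that:
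\begin{enumerate}
\item for $s\in F$ and $k\in K$ we have $\norm{u_sZ(k)-Z(sk)}_2\leq\eps$ if $sk\in K$, and $\norm{Z(k)u_s-Z(ks)}_2\leq\eps$ if $ks\in K$;
\item for each $(K_1,K_2)\in\mc{D}$ there is a projection $P\in\mc{B}(S_2(H))$ with $\norm{(1-P)Z(k)}_2\leq\eps$ for $k\in K_1$ and $\norm{PZ(k)}_2\leq\eps$ for $k\in K_2$.
\end{enumerate}
\end{thm}

\begin{pf} Let $(d_\alpha)$ be an approximate Schur diagonal, and write each $d_\alpha$ as in (\ref{e:form}). The value of (\ref{e:form}) does not change if we replace both $\vphi$ and $\psi$ by $\vphi\oplus\psi$, and $a,b$ by
$$\begin{pmatrix}0&a\\0&0\end{pmatrix}, \ \ \ \begin{pmatrix}|b^*|&b\\b^*&|b|\end{pmatrix}\geq0.$$
Placing all matrices on one large Hilbert space $H$, we may therefore assume that
$$d_\alpha(s,t)=\Tr(a_\alpha^*\Phi_\alpha(s)b_\alpha\Phi_\alpha(t)^*), \ \ \ \Phi_\alpha(st)=X_\alpha(s)Y_\alpha(t).$$
Here $b_\alpha\geq0$, $\norm{a_\alpha}_2,\norm{b_\alpha}_2\leq C$ for a constant $C\geq1$, and $X_\alpha,Y_\alpha$ are norm continuous maps from $G$ to the unit ball of $\mc{B}(H)$.

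Fix an ultrafilter $\mc{U}$ refining the order filter of the net, and let $\mc{N}$ be Raynaud's algebra. ``For most $\alpha$'' will mean for all $\alpha$ in some member of $\mc{U}$. Let $\Gamma$ be the group, under coordinatewise multiplication, of all families $s=(s_\alpha)$ in $G$ with relatively compact range. It contains $G$ as the constant families. For bounded functions $g_\alpha:K\rightarrow[0,\infty)$ we have
\begin{equation}\label{e:unif}\lim_{\mc{U}}\sup_Kg_\alpha=\sup\Big\{\lim_{\mc{U}}g_\alpha(k_\alpha) : k_\alpha\in K\Big\},\end{equation}
so an estimate valid throughout $\Gamma$ yields one which is uniform on $K$. Apply Proposition \ref{p:RN} to $X(s)=(X_\alpha(s_\alpha))$, $Y(s)=(Y_\alpha(s_\alpha))$ and $b=(b_\alpha)$, obtaining $h,q,\pi,\zeta$ and $V$. Write $h=(h_\alpha)$ with $h_\alpha\geq0$ and $\norm{h_\alpha}_2\leq C$, and put $V_\alpha(s)=X_\alpha(s)h_\alpha^{1/2}$.

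We first claim that the kernels
$$d'_\alpha(s,t)=\Tr(a_\alpha^*X_\alpha(s)h_\alpha X_\alpha(t)^*)$$
satisfy (D1) and (D2) along $\mc{U}$. By (\ref{e:schur}), the set of $h\in L^2(\mc{N})$ for which this holds is closed and convex, so it suffices to consider $h=Y(x)bY(x)^*$ with $x\in\Gamma$. In that case $d'_\alpha(s,t)=d_\alpha(sx_\alpha,tx_\alpha)$, and (D1) is clear. Since $(x_\alpha)$ converges in $G$ along $\mc{U}$, the sets $K_1x_\alpha$ and $K_2x_\alpha$ lie in a fixed pair of disjoint compact sets for most $\alpha$. This gives (D2) and proves the claim. In particular $V(e)\neq0$, so $q\neq0$ and $\zeta\neq0$.

Factor $a_\alpha=a_{1,\alpha}a_{2,\alpha}$ with $\norm{a_{i,\alpha}}_4\leq C^{1/2}$, and set
$$f_\alpha(s)=a_{1,\alpha}^*V_\alpha(s), \ \ \ f'_\alpha(t)=a_{2,\alpha}V_\alpha(t).$$
Then $d'_\alpha(s,t)=\la f_\alpha(s),f'_\alpha(t)\ra$ and $\norm{f_\alpha(s)}_2\leq C$. For $k\in\Gamma$ put
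$$f'(k)=(f'_\alpha(k_\alpha))=f'(e)\pi(k), \ \ \ W(k)=\zeta_0\pi(k)=\pi(k)\zeta_0, \ \ \textnormal{where} \ \zeta_0=\zeta/\norm{\zeta}_2.$$
As $\zeta$ has support $q$, the vector $f'(e)\in L^2(\mc{N})q$ lies in the closure of $\mc{N}\zeta_0$. Hence there is $y=(y_\alpha)\in\mc{B}(H)_{\mc{U}}$, with $\norm{y_\alpha}\leq R$ for some $R\geq1$, such that
\begin{equation}\label{e:y}\norm{f'(k)-yW(k)}_2=\norm{f'(e)-y\zeta_0}_2<\frac{1}{16C}, \ \ \ k\in\Gamma.\end{equation}
Put $c=(4CR)^{-2}$. Choose an integer $n\geq(c\eps)^{-2}$, and then $\delta>0$ with $2\delta R<1/(16C)$ and $6n\delta<\eps$.

By Proposition \ref{p:RN}(2), $\zeta_0$ is within $\delta$ of a finite sum $\sum_ic_iV(s_i)^*V(s_i)$ with $s_i\in\Gamma$. Multiplying on the right by $\pi(k)$, we see that $W(k)$ is within $\delta$ of $\sum_ic_iV(s_i)^*V(s_ik)$ for every $k\in\Gamma$. The latter is represented by the continuous functions
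$$G\ni k\mapsto\sum_ic_iV_\alpha(s_{i,\alpha})^*V_\alpha(s_{i,\alpha}k)\in S_2(H).$$
By (\ref{e:unif}), these have no zero on $K$ for most $\alpha$. Normalizing them, we obtain continuous maps $Z_\alpha$ from $K$ to the unit sphere of $S_2(H)$ such that $\norm{(Z_\alpha(k_\alpha))-W(k)}_2\leq2\delta$ for every family $k=(k_\alpha)$ in $K$.

For $s\in F$, apply Kaplansky's theorem to the unitary $\pi(s)+1-q$. It gives unitaries $u_{s,\alpha}\in\mc{B}(H)$ such that $u_s=(u_{s,\alpha})$ satisfies $\norm{(u_s-\pi(s))\zeta_0}_2\leq\delta$ and $\norm{\zeta_0(u_s-\pi(s))}_2\leq\delta$. Since $\zeta_0$ commutes with $\pi$, it follows that
$$\norm{u_sW(k)-W(sk)}_2\leq\delta, \ \ \ \norm{W(k)u_s-W(ks)}_2\leq\delta, \ \ \ k\in\Gamma.$$
Using (\ref{e:unif}), (\ref{e:y}) and the claim, we may now fix one index $\alpha$ for which all of the following hold:
\begin{enumerate}
\item[(a)] $Z_\alpha$ and the $u_{s,\alpha}$ satisfy (1) with $6\delta$ in place of $\eps$;
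\item[(b)] $\norm{f'_\alpha(k)-y_\alpha Z_\alpha(k)}_2\leq1/(8C)$ and $|d'_\alpha(k,k)|\geq3/4$ for $k\in K$;
\item[(c)] $\norm{d'_\alpha|_{K_1\times K_2}}_S<1/(8C)^2$ for $(K_1,K_2)\in\mc{D}$.
\end{enumerate}
We show that the tensor powers $Z=Z_\alpha^{\ten n}$ and $u_{s,\alpha}^{\ten n}$, acting on $H^{\ten n}$, are as required. Condition (1) follows from (a), as $6n\delta<\eps$.

For (2), fix $(K_1,K_2)\in\mc{D}$. By (c), there are vectors $\xi(s),\eta(t)$ of norm at most $1/(8C)$ in a Hilbert space $H'$ such that $d'_\alpha(s,t)=\la\xi(s),\eta(t)\ra$ on $K_1\times K_2$. Let $Q$ be the projection of $S_2(H)\oplus H'$ onto the closed span of the vectors $f_\alpha(s)\oplus\xi(s)$, $s\in K_1$. For $t\in K_2$ the vector $f'_\alpha(t)\oplus(-\eta(t))$ is orthogonal to this span, so
$$\norm{Q(f'_\alpha(t)\oplus0)}\leq\frac{1}{8C}.$$
For $s\in K_1$, on the other hand,
$$\norm{Q(f'_\alpha(s)\oplus0)}\geq\frac{|d'_\alpha(s,s)|}{\norm{f_\alpha(s)\oplus\xi(s)}}\geq\frac{3/4}{9C/8}=\frac{2}{3C}.$$
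Define a positive contraction $T$ on $S_2(H)$ by $\la Tx,x\ra=R^{-2}\norm{Q(y_\alpha x\oplus0)}^2$. By (b), the number $\norm{Q(y_\alpha Z_\alpha(k)\oplus0)}$ is at least $1/(2C)$ on $K_1$ and at most $1/(4C)$ on $K_2$. Thus $\la TZ_\alpha(k),Z_\alpha(k)\ra$ is at least $4c$ on $K_1$ and at most $c$ on $K_2$.

Let $\overline{T}$ be the average of the $n$ operators $1\ten\cdots\ten T\ten\cdots\ten1$ on $S_2(H)^{\ten n}=S_2(H^{\ten n})$. In the vector state of $Z(k)$ it has mean $\la TZ_\alpha(k),Z_\alpha(k)\ra$ and variance at most $1/n$. Let $P$ be its spectral projection for $[2c,\infty)$. By Chebyshev's inequality, $\norm{(1-P)Z(k)}_2^2$ on $K_1$ and $\norm{PZ(k)}_2^2$ on $K_2$ are at most $1/(c^2n)\leq\eps^2$.
\qed\end{pf}

\section{The QSIN and QWEP conditions}\label{s:QWEP}

Suppose that $G$ has an approximate Schur diagonal. Direct the quadruples $i=(K,F,\mc{D},\eps)$ by increasing $K,F,\mc{D}$ and decreasing $\eps$. For each $i$ choose $H_i$, $u_s^i$ and $Z^i$ as in Theorem \ref{t:rep}, with $u_s^i=1$ for $s\notin F$. We usually suppress the index $i$. Let $L_s$ and $R_s$ be the unitaries of left and right multiplication by $u_s$ on $S_2(H)$. For a relatively compact Borel set $E\subseteq G$, define
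$$S_E:\LT\rightarrow S_2(H), \ \ \ S_E\xi=\int_E\xi(k)Z(k)\,dk.$$
This makes sense once $E\subseteq K$, and $S_E$ is then a Hilbert--Schmidt operator with $\norm{S_E}_2^2=|E|$. For two nets of operators, $x\approx y$ will mean that $\norm{x-y}_2\rightarrow0$.

\begin{prop}\label{p:S} Let $E,E'$ be disjoint relatively compact Borel sets, and let $s\in G$. Then
\begin{enumerate}
\item $\norm{\,|S_E^*|\,|S_{E'}^*|\,}_1=\norm{S_E^*S_{E'}}_1\rightarrow0$;
\item $|S_{E\cup E'}|\approx|S_E|+|S_{E'}|$ and $|S^*_{E\cup E'}|\approx|S^*_E|+|S^*_{E'}|$;
\item $|S_{sE}|\approx\lm(s)|S_E|\lm(s)^*$ and $|S_{Es}|\approx\Delta(s)^{1/2}\rho(s)^*|S_E|\rho(s)$;
\item $|S^*_{sE}|\approx L_s|S_E^*|L_s^*$ and $|S^*_{Es}|\approx\Delta(s)^{1/2}R_s|S_E^*|R_s^*$.
\end{enumerate}
\end{prop}

\begin{pf} The equality in (1) follows from the polar decomposition. To prove the convergence we may assume, by inner regularity, that $E$ and $E'$ are compact. With $P$ as in Theorem \ref{t:rep}(2), we eventually have
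$$\norm{S_E^*S_{E'}}_1\leq\norm{(1-P)S_E}_2\norm{S_{E'}}_2+\norm{S_E}_2\norm{PS_{E'}}_2\leq2\eps|E|^{1/2}|E'|^{1/2}.$$

Next, $S_{E\cup E'}=S_E+S_{E'}$, $S_ES_{E'}^*=0$, and $|S_E||S_{E'}|=0$. Hence
\begin{align*}|S_{E\cup E'}|^2-(|S_E|+|S_{E'}|)^2&=S_E^*S_{E'}+S_{E'}^*S_E,\\
(|S_E^*|+|S_{E'}^*|)^2-|S^*_{E\cup E'}|^2&=|S_E^*||S_{E'}^*|+|S_{E'}^*||S_E^*|,\end{align*}
and (2) follows from (1) and (\ref{e:PS}).

Finally, a change of variables gives
$$S_{sE}\lm(s)\xi=\int_E\xi(k)Z(sk)\,dk, \ \ \ S_{Es}\rho(s)^*\xi=\Delta(s)^{1/2}\int_E\xi(k)Z(ks)\,dk.$$
By Theorem \ref{t:rep}(1) we get $S_{sE}\approx L_sS_E\lm(s)^*$ and $S_{Es}\approx\Delta(s)^{1/2}R_sS_E\rho(s)$. Taking absolute values of these operators and of their adjoints yields (3) and (4).
\qed\end{pf}

The operators $|S_E|$ will give the QSIN condition, and the operators $|S_E^*|$ will give the QWEP.

\begin{thm}\label{t:nec} If $G$ has an approximate Schur diagonal, then $G$ is QSIN and $\LG$ is QWEP.\end{thm}

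\begin{pf} Fix an ultrafilter $\mc{V}$ refining the order filter on the indices $i$. Let $\Xi_E\in L^2(G\times G)$ be the integral kernel of $|S_E|$. It is supported in $E\times E$ and $\norm{\Xi_E}^2=|E|$. For $g\in\LI$ put
$$m_E(g)=\lim_{\mc{V}}\int_G\int_Gg(k^{-1}l)\,|\Xi_E(k,l)|^2\,dk\,dl.$$
Then $m_E$ is a positive functional with $m_E(1)=|E|$. By Proposition \ref{p:S}(2), $m_E$ is additive in $E$, and by the first part of (3), $m_{sE}=m_E$. For fixed $g$, the map $1_E\mapsto m_E(g)$ therefore extends to a bounded, left translation invariant functional on $L^1(G)$. Consequently $m_E=|E|\,m$ for a state $m$ on $\LI$.

The kernel of $\rho(s)^*|S_E|\rho(s)$ is $\Delta(s)^{-1}\Xi_E(ks^{-1},ls^{-1})$. The second part of (3) thus gives
$$m_{Es}(g)=\Delta(s)\,m_E(g^s), \ \ \textnormal{where} \ g^s(t)=g(s^{-1}ts).$$
Since $|Es|=\Delta(s)|E|$, the state $m$ is conjugation invariant. If $g$ vanishes on a neighbourhood of the identity, then it vanishes on $E^{-1}E$ for some compact neighbourhood $E$, and $m(g)=0$. So $m$ extends evaluation at the identity on $C_0(G)$, and $G$ is QSIN.

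For the second assertion, note that $|S_E^*|$ belongs to the Hilbert space
$$\mc{K}_i=S_2(S_2(H_i))=H_i\ten\overline{H_i}\ten\overline{H_i}\ten H_i.$$
On $\mc{K}_i$, conjugation by $L_s$ acts on the first and third factors, and conjugation by $R_s$ acts on the second and fourth. Let $\mc{K}$ be the ultraproduct of the $\mc{K}_i$ along $\mc{V}$. The injective von Neumann algebra $\mc{M}=\prod_i\mc{B}(H_i\ten\overline{H_i})$ is represented on $\mc{K}$ through the first and third factors. Conjugation by $L_s$ is given by a unitary $\mathbf{L}_s\in\mc{M}$, and conjugation by $R_s$ defines a unitary $\mathbf{R}_s$ on $\mc{K}$ which commutes with $\mc{M}$.

By Proposition \ref{p:S}(1) and (2), the vectors $(|S_E^*|)\in\mc{K}$ depend additively on $E$ and are orthogonal for disjoint sets. Their squared norms are $|E|$. Hence there is a linear isometry
$$J:\LT\rightarrow\mc{K}, \ \ \ J1_E=(|S_E^*|).$$
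Since $\lm(s)1_E=1_{sE}$ and $\rho(s)^*1_E=\Delta(s)^{-1/2}1_{Es}$, part (4) says that
$$J\lm(s)=\mathbf{L}_sJ, \ \ \ J\rho(s)^*=\mathbf{R}_sJ, \ \ \ s\in G.$$
Define a unital completely positive map on $\mc{M}$ by $\Psi(x)=J^*xJ$. We have $\rho(s)\Psi(x)\rho(s)^*=J^*\mathbf{R}_s^*x\mathbf{R}_sJ=\Psi(x)$, so $\Psi$ takes values in $\rho(G)'=\LG$. Moreover, $\Psi(\mathbf{L}_s)=\lm(s)$.

The conclusion now follows by an argument of Kirchberg \cite{Kir}. The $C^*$-algebra $\mc{A}$ generated by the $\mathbf{L}_s$ lies in the multiplicative domain of $\Psi$. So the normal extension of $\Psi$ to $\mc{M}^{**}$ restricts to a $*$-homomorphism of $\mc{A}^{**}$ onto $\LG$. Let $z$ be the central projection of $\mc{A}^{**}$ such that $\Psi:z\mc{A}^{**}\rightarrow\LG$ is an isomorphism. Composing $\Psi$ with the inverse of this isomorphism gives a conditional expectation from $z\mc{M}^{**}z$ onto $z\mc{A}^{**}\cong\LG$. Since $z\mc{M}^{**}z$ is QWEP, so is $\LG$.
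\qed\end{pf}

Weak amenability played no role so far. We therefore obtain a criterion for hyperlinearity of an arbitrary discrete group.

\begin{cor} Let $G$ be a discrete group. If the characteristic function of $G_\Delta$ is the pointwise limit of a bounded net in $\Mcb\hten\Mcb$, then $G$ is hyperlinear.\end{cor}

\section{Operator amenability of $\Acb$}\label{s:main}

Let $M\subseteq\mc{B}(H)$ be a von Neumann algebra. By a \e{column over $M$} we mean a bounded operator $H\rightarrow H'\ten H$ which intertwines the actions of $M'$. For $\vphi:G\rightarrow M$, we define the norm $\norm{\vphi}_{S,M}$ in the same way as $\norm{\vphi}_S$, but allowing only those factorizations $\vphi(x^{-1}y)=\xi(x)^*\eta(y)$ in which all $\xi(x)$ and $\eta(y)$ are columns over $M$. Property A allows us to lift multipliers with control by this norm.

\begin{prop}\label{p:lift} Let $G$ be weakly amenable, and let $\theta:\mc{A}\rightarrow M$ be a $*$-homomorphism of a $C^*$-algebra onto a von Neumann algebra. For every $\vphi\in A_c(G)\odot M$ and $\eps>0$ there exists $\widetilde{\vphi}\in A_c(G)\odot\mc{A}$ such that $\theta\circ\widetilde{\vphi}=\vphi$ and $\norm{\widetilde{\vphi}}_S\leq\norm{\vphi}_{S,M}+\eps$.\end{prop}

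\begin{pf} Write $\vphi=\sum_{i=1}^nu_i\ten\theta(b_i)$ and put $\psi=\sum_iu_i\ten b_i$. Let $(e_\beta)$ be an approximate unit of positive contractions for $\ker\theta$. Each $\psi_\beta=(1-e_\beta)\psi$ is a lift of $\vphi$, and we will show that $\norm{\psi_\beta}_S\leq\norm{\vphi}_{S,M}+3\eps$ for large $\beta$. All choices below are independent of $\beta$. Write $k_\beta(x,y)=\psi_\beta(x^{-1}y)$.

We first pass to a discrete subset of $G$. There are $\xi_i,\eta_i\in\LT$ with $u_i(x^{-1}y)=\la\lm(y)\xi_i,\lm(x)\eta_i\ra$. By continuity of $\lm$ on these vectors, there is a compact symmetric neighbourhood $U$ of the identity such that
$$\norm{(x,y)\mapsto k_\beta(x,y)-k_\beta(c(x),c(y))}_S\leq\eps$$
for any map $c:G\rightarrow G$ with $x\in c(x)U$ for all $x$. Let $D\subseteq G$ be maximal subject to $x^{-1}y\notin U$ for distinct $x,y\in D$. Then $G=DU$, so $c$ can be chosen with values in $D$, and
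$$\norm{\psi_\beta}_S\leq\norm{k_\beta|_{D\times D}}_S+\eps.$$
Comparing Haar measures shows that $\sup_{z\in G}\#(D\cap zL)<\infty$ for every compact set $L$.

Next we localize. Let $S$ be a compact symmetric set containing the supports of the $u_i$, and put $N=\sup_z\#(D\cap zS)$. A kernel $k$ on $D\times D$ which vanishes for $x^{-1}y\notin S$ satisfies $\norm{k}_S\leq N^{1/2}\sup\norm{k(x,y)}$, as one sees by taking $\xi(x)=\delta_x\ten1$ and $\eta(y)=\sum_x\delta_x\ten k(x,y)$. Choose $\delta>0$ with $\delta N^{1/2}\sup_s\norm{\psi(s)}\leq\eps$, and take $L,z_j,\chi_j$ as in (A). On $D\times D$, the kernel $k_\beta$ then differs from
$$(x,y)\mapsto\sum_j\chi_j(x)k_\beta(x,y)\chi_j(y)$$
by at most $\eps$ in the Schur norm. Put $D_j=D\cap z_jL$. Taking the direct sum of factorizations of $k_\beta$ over the sets $D_j\times D_j$, weighted by $\chi_j$, we obtain
\begin{equation}\label{e:local}\norm{\psi_\beta}_S\leq\sup_j\norm{k_\beta|_{D_j\times D_j}}_S+2\eps.\end{equation}

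Fix $j$ and a factorization $\vphi(x^{-1}y)=\xi(x)^*\eta(y)$ by columns over $M$. The Gram matrix of the finitely many columns $\xi(x),\eta(y)$, $x,y\in D_j$, is a positive matrix over $M$. Replacing these columns by the columns of its square root, we may assume that they have finite length, with the same norms and the same inner products. They then lift to columns $\widetilde{\xi}(x),\widetilde{\eta}(y)$ over $\mc{A}$ of the same norms. The finitely many elements $\psi(x^{-1}y)-\widetilde{\xi}(x)^*\widetilde{\eta}(y)$ lie in $\ker\theta$, so their products with $1-e_\beta$ tend to zero. Hence
\begin{equation}\label{e:limsup}\limsup_\beta\norm{k_\beta|_{D_j\times D_j}}_S\leq\norm{\vphi}_{S,M}.\end{equation}

Finally, the matrices $(\psi(x^{-1}y))_{x,y\in D_j}$ have bounded size, and their entries lie in a bounded subset of the span of $b_1,\dots,b_n$. After numbering each $D_j$, they form a totally bounded set for the Schur norm. Since multiplication by $1-e_\beta$ is contractive for this norm, (\ref{e:limsup}) holds uniformly in $j$. Together with (\ref{e:local}), this completes the proof.
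\qed\end{pf}

Through the canonical contraction $A(G)\hten A(G)\rightarrow\Acb\hten\Acb$, each element of $A(G\times G)$ has a norm in $\Acb\hten\Acb$, which we denote by $\norm{\cdot}_\wedge$.

\begin{prop}\label{p:bound} Suppose that $G$ is weakly amenable and $\LG$ is QWEP. Then for every $w\in A(G)$ and every unit vector $\xi\in\LT$,
$$\norm{(w\ten w)\vphi_\xi}_\wedge\leq\norm{w}_{cb}^2.$$
\end{prop}

\begin{pf} Put $M=\LG$. We first claim that if $\vphi=\sum_iu_i\ten x_i\in A_c(G)\odot M$ and $\vphi'=\sum_ju'_j\ten x'_j\in A_c(G)\odot M'$, then the function $d(s,t)=\la\vphi(s)\vphi'(t)\xi,\xi\ra$ satisfies
\begin{equation}\label{e:claim}\norm{d}_\wedge\leq\norm{\vphi}_{S,M}\norm{\vphi'}_{S,M'}.\end{equation}
Choose surjective $*$-homomorphisms $\theta:\mc{A}\rightarrow M$ and $\theta':C^*(\F)\rightarrow M'$, where $\mc{A}$ has the WEP and $\F$ is a free group. By Kirchberg's theorem, $\omega(b\ten b')=\la\theta(b)\theta'(b')\xi,\xi\ra$ defines a state on the minimal tensor product $\mc{A}\ten_{\min}C^*(\F)$. Let $\widetilde{\vphi}=\sum_kv_k\ten b_k$ and $\widetilde{\vphi}'=\sum_lv'_l\ten b'_l$ be lifts given by Proposition \ref{p:lift}, so that $d=\sum_{k,l}\omega(b_k\ten b'_l)\,v_k\ten v'_l$. A contractive functional $T$ on $\Acb\hten\Acb$ is a jointly completely contractive bilinear form. Therefore
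$$|\la T,d\ra|\leq\Big\lVert\sum_{k,l}T(v_k,v'_l)\,b_k\ten b'_l\Big\rVert_{\min}\leq\norm{\widetilde{\vphi}}_{\min}\norm{\widetilde{\vphi}'}_{\min}\leq(\norm{\vphi}_{S,M}+\eps)(\norm{\vphi'}_{S,M'}+\eps),$$
where we used (\ref{e:min}). This proves (\ref{e:claim}).

Both sides of the inequality to be proved are continuous in $w\in A(G)$, so we may assume that $w(s)=\la\lm(s)\xi_0,\eta_0\ra$ with $\xi_0,\eta_0\in C_c(G)$. Let $f\in C_c(G)$ be a probability density, and put
$$\vphi^f(s)=w(s)\lm(f)^*\lm(s)\lm(f).$$
Tensoring a factorization of $w(x^{-1}y)$ with $(\lm(x)\lm(f))^*\lm(y)\lm(f)$ shows that $\norm{\vphi^f}_{S,M}\leq\norm{w}_{cb}$.

The functions $\mathbf{a}(z)=\xi_0(z)\lm(z)^*\lm(f)$ and $\mathbf{b}(z)=\eta_0(z)\lm(z)^*\lm(f)$ are norm continuous and compactly supported. View them as columns over $M$, with $H'=\LT$. Their norms are at most their Bochner $L^2$-norms, and
$$\vphi^f(s)=\int_G\mathbf{b}(z)^*\mathbf{a}(s^{-1}z)\,dz=\mathbf{b}^*(\lm(s)\ten1)\mathbf{a}.$$
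Approximate $\mathbf{a},\mathbf{b}$ in the Bochner $L^2$-norm by $\mathbf{a}_n,\mathbf{b}_n\in C_c(G)\odot M$. Then $\vphi_n(s)=\mathbf{b}_n^*(\lm(s)\ten1)\mathbf{a}_n$ defines an element of $A_c(G)\odot M$, and $\norm{\vphi_n-\vphi^f}_{S,M}\rightarrow0$.

Repeat the construction with $\rho(f)$, $\rho(z)$ and $M'$ in place of $\lm(f)$, $\lm(z)$ and $M$. We obtain $\vphi'_n(t)=\mathbf{b}_n'^*(\lm(t)\ten1)\mathbf{a}'_n$ in $A_c(G)\odot M'$, converging to $w(t)\rho(f)^*\rho(t)\rho(f)$ in $\norm{\cdot}_{S,M'}$. By (\ref{e:claim}), the functions $d_n(s,t)=\la\vphi_n(s)\vphi'_n(t)\xi,\xi\ra$ satisfy $\limsup_n\norm{d_n}_\wedge\leq\norm{w}_{cb}^2$. Since $M$ and $M'$ commute,
$$d_n(s,t)=\int_G\int_G\la\mathbf{a}_n(s^{-1}z)\mathbf{a}'_n(t^{-1}z')\xi,\ \mathbf{b}_n(z)\mathbf{b}'_n(z')\xi\ra\,dz\,dz'.$$
This is a coefficient of the left regular representation of $G\times G$ on $L^2(G\times G,\LT)$, with respect to two convergent sequences of vectors. Hence $(d_n)$ converges in $A(G\times G)$. Its limit is $(w\ten w)\vphi_{\xi^f}$, where $\xi^f=\lm(f)\rho(f)\xi$, and so $\norm{(w\ten w)\vphi_{\xi^f}}_\wedge\leq\norm{w}^2_{cb}$. As the support of $f$ shrinks to the identity, $\xi^f\rightarrow\xi$, and therefore $(w\ten w)\vphi_{\xi^f}\rightarrow(w\ten w)\vphi_\xi$ in $A(G\times G)$. The result follows.
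\qed\end{pf}

We can now prove the main result of the paper.

\begin{thm}\label{t:main} For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $\Acb$ is operator amenable;
\item $G$ is weakly amenable, $G$ is QSIN, and $\LG$ is QWEP.
\end{enumerate}
In this case, the least bound of an approximate diagonal for $\Acb$ lies between $\Lambda(G)$ and $\Lambda(G)^2$.
\end{thm}

\begin{pf} Let $(d_\alpha)$ be an approximate diagonal for $\Acb$ bounded by $C$. Then $m(d_\alpha)$ is bounded by $C$ and tends to $1$ uniformly on compact sets. Since $A(G)$ is dense in $\Acb$, the group $G$ is weakly amenable with $\Lambda(G)\leq C$. The other two conditions in (2) follow from Proposition \ref{p:diag} and Theorem \ref{t:nec}.

Conversely, assume (2). Let $(w_j)$ be an approximate identity for $A(G)$ with $\norm{w_j}_{cb}\leq\Lambda(G)$. It is a bounded approximate identity for $\Acb$, and hence so is $(w_j^2)$. Let $(\xi_\gamma)$ be as in (\ref{e:ind}), and put
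$$d_{j,\gamma}=(w_j\ten w_j)\vphi_{\xi_\gamma}\in A(G\times G).$$
By Proposition \ref{p:bound}, $\norm{d_{j,\gamma}}_\wedge\leq\Lambda(G)^2$. Fix $j$ and $u\in A(G)$. The function $v=uw_j\ten w_j-w_j\ten w_ju$ vanishes on $G_\Delta$, so (\ref{e:ind}) gives
$$u\cdot d_{j,\gamma}-d_{j,\gamma}\cdot u=\vphi_{\xi_\gamma}v\rightarrow0, \ \ \ m(d_{j,\gamma})=(\vphi_{\xi_\gamma}|_{G_\Delta})w_j^2\rightarrow w_j^2,$$
in $A(G\times G)$ and $A(G)$, respectively. Given finitely many $u\in A(G)$, we may thus choose first $j$ and then $\gamma$ so that $u\cdot d_{j,\gamma}-d_{j,\gamma}\cdot u$ and $m(d_{j,\gamma})u-u$ are as small as we wish, in $\Acb\hten\Acb$ and in $\Acb$. By boundedness and the density of $A(G)$, we obtain an approximate diagonal for $\Acb$ bounded by $\Lambda(G)^2$.
\qed\end{pf}

\begin{cor}\label{c:discrete} Let $G$ be a discrete group. Then $\Acb$ is operator amenable if and only if $G$ is weakly amenable and hyperlinear.\end{cor}

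\begin{pf} Discrete groups are QSIN, and $\LG$ is QWEP precisely when $G$ is hyperlinear.
\qed\end{pf}

The suggestion of \cite{FRS}, restricted to discrete groups, is therefore equivalent to the assertion that every weakly amenable discrete group is hyperlinear. We do not decide this assertion here. Since hyperbolic groups are weakly amenable \cite{Oz2}, a hyperbolic group $G$ is hyperlinear if and only if $\Acb$ is operator amenable.

Sofic groups are hyperlinear \cite{ES}, so $\Acb$ is operator amenable for every weakly amenable sofic group. This covers all residually finite hyperbolic groups, including the cocompact lattices in $Sp(n,1)$. It also covers groups with no non-trivial finite-dimensional unitary representation, to which the theorem of \cite{FRS} cannot apply. An example is the free product of two copies of the infinite finitary alternating group. This group is weakly amenable \cite{BP}, and it is sofic because it is an increasing union of virtually free groups.

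When $\LG$ is injective, the subgroup $\F_2$ in the result of \cite[\S5]{CT} is not needed.

\begin{cor} Let $G$ be a locally compact group such that $\LG$ is injective. Then $\Acb$ is operator amenable if and only if $G$ is amenable.\end{cor}

\begin{pf} Amenable groups satisfy condition (2) of Theorem \ref{t:main}. Conversely, a QSIN group is inner amenable, and an inner amenable group with injective von Neumann algebra is amenable by \cite[Corollary 3.2]{LP}.
\qed\end{pf}

Finally, the QSIN condition in Theorem \ref{t:main} cannot be weakened to inner amenability. The IN group $G=\T^2\rtimes SL(2,\Z)$ is weakly amenable by \cite[Proposition 1.3]{CH}. Its von Neumann algebra $\ell^\infty(\Z^2)\rtimes SL(2,\Z)$ is a direct sum of amplifications of von Neumann algebras of virtually free groups, so it is QWEP, and it is not injective. However, $G$ is not QSIN \cite{LR}. Hence $A_{cb}(\T^2\rtimes SL(2,\Z))$ is not operator amenable.

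\end{document}
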